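\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Limits of forms of bounded strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to finitely many triples $(n,d,r)$, when the forms of degree $d$ on $\PP^n$ of strength at most $r$ are a closed set. For $r=2$ the answer is complete: the set is closed exactly when $n\leq 2$ or $d\in\{2,3,5\}$. For $r\geq 3$ and $d\geq 4$ the set is, with at most finitely many exceptions, either the whole space or not closed.
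\end{abstract}

\maketitle

\section{Introduction}

Whenever forms are written as sums of simpler ones, one would like to know whether such expressions survive a passage to the limit. Is a limit of quadrics of rank $r$ a sum of $r$ squares? Is a limit of sums of $r$ cubes a sum of $r$ cubes? The first answer is yes and the second is, in general, no.

Here we study this problem for sums of reducible forms. The least number of reducible summands needed to write a form is its \emph{strength}. This invariant was introduced by Schmidt \cite{Sch}, and it is central to the proof of Stillman's conjecture by Ananyan and Hochster \cite{AH}. Bik, Draisma and Eggermont \cite[Example 2]{BDE} asked whether the forms of degree $d$ and strength at most $r$ are a closed set.

They are for $r=1$, for quadrics and for cubics (see \cite{DES}). Ballico, Bik, Oneto and Ventura \cite{BBOV1} showed that they are not for $d=4$ and $r=3$, and recently Baily and Danelon \cite{BD} obtained the same conclusion for $d=4$ and every $r\geq2$. Both proofs pass through infinitely many variables and produce quartics in a large, unspecified, number of variables. Bik, Draisma, Eggermont and Snowden \cite{BDES} record the expectation that closedness fails for most pairs $(d,r)$ when there are enough variables.

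We prove this, and we find that exactly one pair with $d\geq4$ and $r\geq2$ is an exception: the quintics of strength at most two are always a closed set. We also determine how many variables are needed. For $r=2$ four variables are enough in every degree $d\geq4$ other than $5$. For $r\geq 3$ closedness fails as soon as the general form has strength greater than $r$, apart from at most finitely many cases, which we do not determine. Our methods stay in a fixed projective space. They are class groups of singular surfaces, Terracini's Lemma and estimates for Hilbert functions.

In Section 2 we remove the trivial cases and formulate the question precisely. Section 3 contains the facts about tangent spaces, Hilbert functions and class groups that we use. In Section 4 we settle the case of two summands and construct a quintic example with three summands. In Section 5 we show how to add variables and summands at the same rate, and we state and prove the main result, Theorem \ref{main}.

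\section{Question}

Let $S=\CC[x_0,\ldots,x_n]$ and $d\geq2$. We write $\Sigma_r(n,d)\subset S_d$ for the set of forms of strength at most $r$, that is, of forms
\begin{equation}\label{dec}
F=F_1G_1+\cdots+F_rG_r,\qquad 1\leq\deg F_i\leq d/2,
\end{equation}
where zero summands are allowed. It is a constructible set. Setting variables equal to zero cannot increase the strength. In particular, the strength of a form does not change if we regard it as a form in more variables.

\begin{lem}\label{trivial}
Put $m=n-r$. The set $\Sigma_r(n,d)$ is closed if $r=1$ or $d\leq3$. It is all of $S_d$ if $m\leq0$, or if $m\geq1$, $d\geq3$ and $\binom{m+d}{d}\leq r(m+1)$.
\end{lem}

\begin{proof}
The reducible forms are a closed set. For $d\leq 3$ the $F_i$ are linear, so \eqref{dec} says that $F$ vanishes on a linear space of codimension at most $r$, and this is a closed condition. Every hypersurface contains a point, which gives the case $m\leq0$. Under the last hypothesis every hypersurface of degree $d$ contains an $m$-plane, by \cite[Theorem 12.8]{Ha}.
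\end{proof}

We call $(n,d,r)$ \emph{admissible} if
\[
d\geq4,\qquad r\geq2,\qquad m=n-r\geq1,\qquad \binom{m+d}{d}>r(m+1).
\]
By \cite{BBOV2} the last two conditions say that the general form has strength greater than $r$, although we shall not need this. All triples $(n,d,2)$ with $n\geq3$ and $d\geq4$ are admissible. What remains to be decided is the following.

\begin{quote}
(Q): \emph{For which admissible triples is $\Sigma_r(n,d)$ closed?}
\end{quote}

Given $m\geq1$ and $d\geq4$, we shall always write
\[
b_i=\binom{m+d-i}{m},\qquad \tau=\frac{b_1}{b_0}=\frac{d}{m+d}.
\]
For an admissible triple we have
\begin{equation}\label{rb}
r<\frac{b_0}{m+1}=\frac{m+d}{d(m+1)}\,b_1\leq\frac58\,b_1 .
\end{equation}
Thus each pair $(m,d)$ belongs to only finitely many admissible triples. We also note that
\begin{equation}\label{grow}
\frac{b_1}{m+1}=\frac1{d-1}\binom{m+d-1}{d-2}=\prod_{i=2}^{d-1}\Bigl(1+\frac mi\Bigr)\longrightarrow\infty
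\quad\text{as } m+d\to\infty .
\end{equation}

\section{Technical facts}

The differential of the map $(F_i,G_i)\mapsto\sum F_iG_i$ has as its image the degree $d$ part of the ideal $(F_1,G_1,\ldots,F_r,G_r)$. Carlini, Chiantini and Geramita \cite{CCG} combined this description with Terracini's Lemma to study decompositions of the general form. We need a version for forms which are general only in a subspace.

\begin{lem}\label{terr}
Let $V\subset S_d$ be a translate of a vector subspace $V_0$. Let $\mu$ be a morphism from a smooth variety to $S_d$ whose image contains a dense subset of $V$. Then for general $F\in V$ there is a point $p$ such that $\mu(p)=F$ and the image of $d\mu_p$ contains $V_0$.
\end{lem}

\begin{proof}
Apply generic smoothness to a reduced irreducible component of $\mu^{-1}(V)$ which dominates $V$.
\end{proof}

Given $2\leq a_1\leq\cdots\leq a_q\leq d/2$, let $H$ be the Hilbert function of
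\[
\CC[z_0,\ldots,z_m,u_1,\ldots,u_q]/(u_1^{a_1},\ldots,u_q^{a_q}).
\]
Suppose that $f_i$ and $g_i$ are any forms of degrees $a_i$ and $d-a_i$ in a polynomial ring $R$ in $m+q+1$ variables. Then
\begin{equation}\label{semi}
\dim\bigl(R/(f_1,g_1,\ldots,f_q,g_q)\bigr)_d\geq H(d)-\sum_{i=1}^qH(a_i).
\end{equation}
This is clear if the $f_i$ are a regular sequence, and it follows in general by semicontinuity. Bounds of this kind are also the starting point of \cite{BBOV2}. We need to know that the right-hand side is comparable to $H(d)$.

\begin{lem}\label{hilb}
For all but finitely many pairs $(m,d)$ with $m\geq1$ and $d\geq4$, the inequality
\[
\sum_{i=1}^qH(a_i)\leq\frac34H(d)
\]
holds for all $q$ and all $a_1,\ldots,a_q$ as above.
\end{lem}

\begin{proof}
Put
\[
\lambda(a,l,m)=\prod_{j=1}^{l+m}\frac{2a+j}{a+j}-l .
\]
This increases with $a$ and with $m$, and
\[
\lambda(2,l,m)=\frac{(l+m+3)(l+m+4)}{12}-l\geq\frac{l^2-3l+20}{12}>0 .
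\]

Fix $i$ and let $a=a_i$, $l=q-i+1$ and $\lambda=\lambda(a,l,m)$. Let $p$ be the Hilbert function of $\CC[z_0,\ldots,z_m,u_i,\ldots,u_q]$, and let $\sigma$ be that of its quotient by $(u_i^a,\ldots,u_q^a)$. The ratio $p(s+a)/p(s)$ decreases with $s$, so
\[
\sigma(s+a)\geq p(s+a)-l\,p(s)\geq\lambda\,p(s)\qquad(0\leq s\leq a).
\]
The quotient is free over $\CC[z_0,z_1]$, so $\sigma(s)/(s+1)$ is non-decreasing. Hence, for $0\leq t\leq a$,
\[
\sigma(d-t)\geq\frac{d+1}{2a+1}\,\sigma(2a-t)\geq\frac{d+1}{2a+1}\,\lambda\,p(a-t).
\]
Multiply by the dimension in degree $t$ of $\CC[u_1,\ldots,u_{i-1}]/(u_1^{a_1},\ldots,u_{i-1}^{a_{i-1}})$ and sum over $t$. We obtain $H(a_i)\leq\varepsilon_lH(d)$, where
\[
\varepsilon_l=\max_{2\leq a\leq d/2}\frac{2a+1}{(d+1)\lambda(a,l,m)}\leq\frac1{\lambda(2,l,m)} .
\]

If $m\to\infty$, then $\varepsilon_l\to0$. If $d\to\infty$, then $\limsup\varepsilon_l\leq1/(2^{l+1}-l)$, because $\lambda(a,l,1)\to2^{l+1}-l$ as $a\to\infty$, while the terms with bounded $a$ tend to zero. Moreover, $\varepsilon_l$ is bounded by the summable sequence $12/(l^2-3l+20)$. Therefore
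\[
\limsup_{m+d\to\infty}\ \sum_{l\geq1}\varepsilon_l\leq\sum_{l\geq1}\frac1{2^{l+1}-l}\leq\sum_{l\geq1}\frac1{3\cdot2^{l-1}}=\frac23 .\qedhere
\]
\end{proof}

Next we bound from below the size of an ideal generated by linear forms. For $1\leq w\leq m+1$ let
\[
\varphi(w)=b_0-\binom{m-w+d}{d}.
\]
This is the dimension in degree $d$ of the ideal generated by $w$ variables in a polynomial ring in $m+1$ variables.

\begin{lem}\label{lin}
Let $B$ be a standard graded $\CC$-algebra which is either Cohen--Macaulay of dimension $m+1$ or a domain of dimension at least $m+1$. Write $\dim B_1=m+1+e$. Let $U\subset B_1$ be a subspace of dimension $\gamma$, and put $w=\gamma-e$. Then
\[
\dim UB_{d-1}\geq
\begin{cases}
\gamma b_1&\text{if } w\leq0,\\
eb_1+\varphi(w)&\text{if } w\geq1.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $T\subset B$ be the polynomial ring generated by $m+1$ general linear forms. We claim that the $T$-module generated by $1$ and $B_1$ is free, of the form $T\oplus T(-1)^e$. In the Cohen--Macaulay case this holds because $B$ is free over $T$.

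If $B$ is a domain, add further general linear forms to get a Noether normalization $T'\supset T$, and complete a basis of $T'_1$ to a basis of $B_1$ by elements $v_j$. A general fibre of the projection $\operatorname{Proj}B\to\operatorname{Proj}T'$ is the section of $\operatorname{Proj}B$ by a general linear space of complementary dimension. It spans that space, by \cite[Proposition 18.10]{Ha}. So $1$ and the $v_j$ are linearly independent over $T'$, and the claim follows.

Since $T_1$ is general, $\dim(U\cap T_1)=\max(w,0)$. Hence $TU$ is the direct sum of the ideal of $T$ generated by $U\cap T_1$ and of $\min(\gamma,e)$ copies of $T(-1)$.
\end{proof}

\begin{lem}\label{binom}
For all but finitely many pairs $(m,d)$, every admissible triple satisfies
\[
\varphi(w)>wr+(w+3)(m+1-w)\qquad(1\leq w\leq m+1).
\]
\end{lem}

\begin{proof}
We have
\begin{align*}
\varphi(w)-\frac{wb_0}{m+1}
&=\frac{m+1-w}{d}\left[\binom{m+d}{d-1}-\binom{m-w+d}{d-1}\right]\\
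&=\frac{m+1-w}{d}\sum_{i=1}^w\binom{m+d-i}{d-2}.
\end{align*}
By \eqref{grow} we may assume that the first term of the sum is at least $4d$. For $w\leq m$ the other terms are at least $\binom d2\geq d$. So the right-hand side is at least $(w+3)(m+1-w)$, and this is also true for $w=m+1$. Now use \eqref{rb}.
\end{proof}

Finally we recall two extensions of the Noether--Lefschetz theorem to class groups.

\begin{thm}[Ravindra--Srinivas \cite{RS}]\label{RS}
Let $Y\subset\PP^N$ be a normal complex projective threefold such that $\omega_Y(1)$ is globally generated. For a very general hyperplane section $Y'$, the restriction $\Cl Y\to\Cl Y'$ is an isomorphism.
\end{thm}

\begin{thm}[Brevik--Nollet {\cite[Theorem 1.1]{BN}}]\label{BN}
Let $Z\subset\PP^3$ be a closed subscheme of dimension at most one, with embedding dimension at most two at all but finitely many points. Let $d\geq4$ be such that $\mathcal I_Z(d-1)$ is globally generated and $H^0(\mathcal I_Z(d-2))\neq0$. Then the very general surface $X$ of degree $d$ containing $Z$ is normal, and $\Cl X$ is freely generated by $\OO_X(1)$ and the supports of the curve components of $Z$.
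\end{thm}

\section{Two and three summands}

We begin with the exceptional degree.

\begin{prop}\label{five}
The set $\Sigma_2(n,5)$ is closed for every $n$.
\end{prop}

\begin{proof}
We may assume $n\geq3$. A form $F$ in the closure is a limit of quintics containing complete intersections of a fixed type $(a,b)$, with $1\leq a\leq b\leq2$. As the Hilbert scheme is proper, $F$ vanishes on a flat limit $Z$ of such complete intersections. Let $Z_0$ be a reduced irreducible component of $Z$ of codimension two. Its degree is at most $4$.

If $Z_0$ lies in a hyperplane, its ideal is generated by a linear form and a form of degree at most $4$. So $F\in\Sigma_2(n,5)$.

Otherwise, semicontinuity shows that $a=b=2$ and that $Z$ lies on two independent quadrics. These are irreducible, since they contain $Z_0$. They define a complete intersection which contains $Z$ and has the same Hilbert polynomial, hence is equal to $Z$. So $F$ is in the ideal of the two quadrics.
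\end{proof}

In all other degrees $d\geq4$ we shall find counterexamples among surfaces in $\PP^3$. Until Proposition \ref{quintic} we let $S=\CC[x,y,z,w]$ and $\rho=zw$. If $X=V(F)$ is a normal surface, then $A=S/(F)$ is a normal domain and $\Cl A=\Cl X/\Z\,\OO_X(1)$.

\begin{lem}\label{classes}
If $X=V(F)$ is a normal surface and $F$ has strength at most two, then $A$ has two homogeneous divisorial ideals with opposite classes, each minimally generated by two elements.
\end{lem}

\begin{proof}
Write $F=F_1G_1+F_2G_2$. Since $F$ is irreducible, $(F_1,F_2)$ and $(F_1,G_2)$ are complete intersections. Their images in $A$ are therefore unmixed of height one. Each needs two generators, because $F$ is a minimal generator of neither complete intersection. The exact sequence
\[
0\to S/(F_1,G_2)\xrightarrow{\ F_2\ }A/(F_1)\to S/(F_1,F_2)\to0
\]
shows that the two divisors add up to the divisor of $F_1$.
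\end{proof}

\begin{prop}\label{four}
The very general quartic $F\in(x,y,\rho)^2$ lies in the closure of $\Sigma_2(3,4)$ and has strength three.
\end{prop}

\begin{proof}
After scaling and completing a square, we have
\[
F=P^2+x^2E_1+xyE_2+y^2E_3
\]
for some quadrics $P,E_1,E_2,E_3$. This is the shape of the quartic in \cite{BD}, and essentially the same identity applies:
\[
(x^2+t^2E_3)(y^2+t^2E_1)-(xy+tP-t^2E_2)(xy-tP)=t^2F+O(t^3).
\]
So $F$ is in the closure of $\Sigma_2(3,4)$.

By Bertini's theorem $X=V(F)$ is smooth outside the two points $x=y=\rho=0$, so it is normal. Consider the threefold
\[
Y=\{x_1y_2=x_2y_1\}\subset\PP^2\times\PP^2,
\]
where the coordinates are $(x_1:y_1:z_1)$ and $(x_2:y_2:w_2)$. It has one singular point, it is normal, and $\omega_Y=\OO_Y(-2,-2)$. The map
\[
(x:y:z:w)\mapsto\bigl((x:y:z),(x:y:w)\bigr)
\]
identifies the complement of the line $x=y=0$ with the complement in $Y$ of the two planes $x_i=y_i=0$. Under it, the sections of $\OO_Y(2,2)$ correspond to the quartics in $(x,y,\rho)^2$.

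The group $\Cl Y$ is generated by the two planes and the transform of a plane of $\PP^3$. Since $X$ meets the line in only two points, Theorem \ref{RS} shows that $\OO_X(1)$ generates $\Cl X$. Thus every divisorial ideal of $A$ is principal. By Lemma \ref{classes} the strength of $F$ exceeds two, and by Lemma \ref{trivial} it is three.
\end{proof}

For $d\geq6$ we let a complete intersection of two cubics degenerate to a curve of bidegree $(5,4)$ on a quadric, with two embedded points. Fix general cubics $c_1,c_2$ and put
\[
h=xw-yz,\quad u=yc_1-xc_2,\quad g_1=xu+z\rho^2,\quad g_2=yu+w\rho^2,
\]
\begin{equation}\label{I}
I=(hx,\ hy,\ h\rho,\ g_1,\ g_2).
\end{equation}

\begin{prop}\label{six}
Let $d\geq6$. Then $I_d$ is contained in the closure of $\Sigma_2(3,d)$, and its general element has strength three.
\end{prop}

\begin{proof}
\emph{The limit.} Consider the cubics
\[
f_1=hx+tz\rho+t^2c_1,\qquad f_2=hy+tw\rho+t^2c_2.
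\]
Direct expansion gives
\begin{align*}
xf_2-yf_1&=t\,(h\rho-tu),\\
(xy+t\rho)f_1-x^2f_2&=t^2(g_1+t\rho c_1),\\
y^2f_1-(xy-t\rho)f_2&=t^2(g_2+t\rho c_2).
\end{align*}
So each generator of $I$ is a limit, as $t\to0$, of elements of $(f_1,f_2)$. This proves the first assertion.

\emph{The base scheme.} Parametrize the quadric $Q=V(h)$ by
\[
(x,y,z,w)=(\alpha\xi,\alpha\eta,\beta\xi,\beta\eta).
\]
Then $g_1$ and $g_2$ restrict to $\xi\Phi$ and $\eta\Phi$, where
\[
\Phi=\alpha^2(\eta c_1-\xi c_2)+\beta^5\xi^2\eta^2 .
\]
Here $\eta c_1-\xi c_2$ is a general form of bidegree $(3,4)$. By Bertini's theorem, $\Phi$ defines an integral curve $C\subset Q$ of bidegree $(5,4)$ which is smooth outside the set $\Delta$ of the two points $x=y=\rho=0$.

The ideal $\pp=(h,g_1,g_2)$ is generated by the maximal minors of
\[
\begin{pmatrix}x&y&-\rho^2\\ z&w&u\end{pmatrix}.
\]
By the Hilbert--Burch theorem $S/\pp$ is Cohen--Macaulay, so $\pp$ is the ideal of $C$, and the rows of the matrix give the syzygies. In particular, $(g_1,g_2):h=(\rho^2,u)\subset(x,y,\rho)$. It follows that
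\[
\pp/I\cong\bigl(S/(x,y,\rho)\bigr)(-2).
\]
Hence $S/I$ has positive depth, and $I$ is the saturated ideal of a scheme $Z$ which agrees with $C$ outside $\Delta$.

Since $I$ is generated in degrees at most $5$ and contains cubics, Theorem \ref{BN} applies. For very general $F\in I_d$ the surface $X=V(F)$ is normal, and $\Cl A$ is generated by the class of $C$.

\emph{The residual curve.} On $Q$ we have $F=\Phi\Psi$, where $\Psi$ is a general form of bidegree $(d-5,d-4)$. So $\Psi$ defines a smooth irreducible curve $C'$ of degree $2d-9$, which meets $C$ transversally in
\[
5(d-4)+4(d-5)=9d-40
\]
points outside $\Delta$. The surface $X$ is smooth at these points. Indeed, a singularity at a given point of $C\setminus\Delta$ imposes two conditions on $I_d$, so $X$ is smooth along all of $C\setminus\Delta$.

\emph{The multiples of $C$.} For $k\geq1$ let $\mathfrak a_k\subset A$ be the ideal of elements vanishing to order at least $k$ along $C$. We claim that
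\begin{equation}\label{ak}
\mathfrak a_k=h^{k-1}\pp A\quad\text{in degrees at most }2k+3 .
\end{equation}
This is clear for $k=1$. Let $k\geq2$, and let $g\in\mathfrak a_k$ be a form of degree at most $2k+3$. Its restriction to $C'$ vanishes to order at least $k$ at each point of $C\cap C'$. But
\[
k(9d-40)-(2k+3)(2d-9)=k(5d-22)-6d+27\geq4d-17>0,
\]
so $g$ vanishes on $C'$. Hence the restriction to $Q$ of a lift of $g$ is divisible by $\Phi\Psi=F$. This means that $g=hg'$ in $A$. As $h$ vanishes to order exactly one along $C$, we have $g'\in\mathfrak a_{k-1}$, and \eqref{ak} follows by induction.

Since $d\geq6$, the ideals $\pp$ and $\pp A$ can be identified in degrees at most $5$. So \eqref{ak} shows that $h^k$, $h^{k-1}g_1$ and $h^{k-1}g_2$ are part of a minimal system of generators of $\mathfrak a_k$.

Of two divisorial ideals with opposite classes, one has class $kC$ with $k\geq0$. It is principal if $k=0$. Otherwise it is isomorphic to $\mathfrak a_k$ and needs at least three generators. By Lemma \ref{classes} the very general $F\in I_d$ has strength three. As $\Sigma_2(3,d)$ is constructible, so does the general one.
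\end{proof}

In degree five we need three summands. We use the classical degeneration of three quadrics to the minors of a $2\times3$ matrix. A multilinear version of it is used for partition rank in \cite{BD}.

\begin{prop}\label{quintic}
For large $n$ the set $\Sigma_3(n,5)$ is not closed.
\end{prop}

\begin{proof}
Among the variables of $S=\CC[x_0,\ldots,x_n]$ choose $\ell_i,\ell'_i,v_i$ for $i=1,2,3$. Let $Q_1,Q_2,Q_3$ be the minors of the matrix with rows $\ell$ and $\ell'$, with signs such that $\sum\ell_iQ_i=\sum\ell'_iQ_i=0$. They generate a prime $\mathfrak q$ of height two, and every non-zero linear combination of them has rank four. Put
\[
P=\sum\ell_iv_i^2,\qquad P'=\sum\ell'_iv_i^2,\qquad V=\bigl(\mathfrak q+(P,P')\bigr)_5 .
\]
For $t\neq0$ the cubics $P$ and $P'$ lie in the ideal of the three quadrics $Q_i+tv_i^2$. So $V$ is contained in the closure of $\Sigma_3(n,5)$.

Suppose that the general $F\in V$ has strength at most three. By Lemma \ref{terr} we can choose \eqref{dec} so that, with $J=(F_1,F_2,F_3)$, the image of $V$ in $S/J$ has dimension at most $3\binom{n+2}2$.

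Let $\pp$ be a minimal prime of $J$. If $J:Q_i\subset\pp$, then the image of $Q_iS_3$ in $S/J$ has dimension at least $\dim(S/\pp)_3\geq\binom n3$, which is impossible for large $n$. Thus $Q_i\in J_\pp$ for all $i$. In particular, $\pp$ contains both $\mathfrak q$ and $F\notin\mathfrak q$, so it has height three. Hence $J$ is a complete intersection. It is therefore unmixed, and $\mathfrak q\subsetneq J$.

We claim that $J$ is generated by forms in the six variables $\ell,\ell'$. Let $L=J_1$. If $L=0$, then $J=\mathfrak q$. If $\dim L=1$, then some non-zero combination of the $Q_i$ is reducible. Both cases are impossible. If $\dim L=2$, then some non-zero combination of the $Q_i$ lies in $(L)$. As it has rank four, $L$ involves only $\ell,\ell'$, and $J=(L,Q_i)$ for some $i$. If $\dim L=3$, then $J\cap\CC[\ell,\ell']$ is generated by linear forms and contains the $Q_i$, so it contains three independent linear forms. The claim follows.

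So there is a non-zero $p\in\CC^6$ such that $F$ vanishes identically when we set $(\ell,\ell')=p$. But $F\equiv EP+E'P'$ modulo $\mathfrak q$ for general quadrics $E,E'$. After the substitution, the part of degree four of $F$ is
\[
\sum_{i=1}^3v_i^2\bigl(\ell_i(p)\overline E+\ell_i'(p)\overline{E'}\bigr),
\]
where the bar means that $\ell$ and $\ell'$ are set to zero. The six products $v_i^2\overline E$, $v_i^2\overline{E'}$ are linearly independent, so this is not zero, a contradiction.
\end{proof}

\section{The Theorem}

To pass to any number of summands we replace a form $F$ by $F+\sum y_iG_i$, where the $y_i$ are new variables. In the suspension lemma of \cite{BD} the $G_i$ are independent variables too. Here we take general forms $G_i$ in the variables already present, so that each new summand costs only one variable.

\begin{prop}\label{ext}
Fix a constant $K$. For all but finitely many pairs $(m,d)$ the following holds.

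Put $k=3$ if $d=5$, and $k=2$ otherwise. Let $(n,d,r)$ be admissible, with $n=m+r$ and $r\geq k$. Let $U\subset S_1$ be the span of the last $r-k$ variables, and let $S'=S/(U)$. Let $V'\subset S'_d$ be an affine subspace of codimension at most $Kb_0$ whose general element has strength greater than $k$. Then the general element of the preimage $V\subset S_d$ of $V'$ has strength greater than $r$.
\end{prop}

\begin{proof}
Suppose that there is a sequence of counterexamples with $m+d\to\infty$. The symbols $O$ and $o$ refer to this sequence. Passing to a subsequence, we may assume that the conclusions of Lemmas \ref{hilb} and \ref{binom} hold and that $\tau$ has a limit $\tau_\infty\in[0,1]$. The vector space $V_0$ parallel to $V$ contains $US_{d-1}$ and has codimension at most $Kb_0$. We divide the proof into four steps.

\emph{The tangent space.} Write a general $F\in V$ as in \eqref{dec}. By combining summands and adding zero ones, we may assume that there are exactly $r$ summands and that those $F_i$ which are linear are independent. Let $L$ be their span, let $2\leq a_1\leq\cdots\leq a_q\leq d/2$ be the degrees of the other $F_i$, and let $c$ be the dimension of the image $\overline U$ of $U$ in $R=S/(L)$. The ring $R$ is a polynomial ring in $m+q+1$ variables.

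One choice of $q$, the $a_i$ and $c$ works on a dense subset of $V$. We have $c\geq1$, for otherwise $U\subset L$ and the image of $F$ in $S'$ has strength at most $k$.

After a change of basis of $L$, we may assume that $r-k-c$ of the linear $F_i$ lie in $U$. There are $c+k-q\geq0$ other linear $F_i$. The tuples $(F_i,G_i)$ with these properties are an open subset of a vector space, and we apply Lemma \ref{terr} to it. We get a decomposition of $F$ for which the image of $V_0$ in $R_d$ is contained in $M+W$, where
\[
M=\sum_{i=1}^q\bigl(f_iR_{d-a_i}+g_iR_{a_i}\bigr).
\]
Here $f_i,g_i$ are the images of the pairs $F_i,G_i$ with $F_i$ not linear, and $W$ is a sum of $r-k-c$ spaces of the form $\overline UG$ and of $c+k-q$ spaces of the form $R_1G$.

\emph{A first estimate.} We have $\dim W\leq r(m+q+1)$. By \eqref{semi}, Lemma \ref{hilb}, \eqref{rb} and the inequality $1/(m+1)\leq\tau$, we find
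\[
\tfrac14H(d)\leq Kb_0+r(m+q+1)\leq(K+1+q\tau)\,b_0 .
\]
On the other hand, $b_2\geq\frac34\tau^2b_0$, and hence
\[
H(d)\geq\binom q2b_2\geq\tfrac38\,q\tau(q\tau-1)\,b_0.
\]
Therefore
\begin{equation}\label{bounded}
q\tau=O(1),\qquad H(d)=O(b_0).
\end{equation}
We shall also use that, for $0\leq s\leq d-2$,
\begin{equation}\label{Rs}
\frac{\dim R_s}{b_1}\leq\Bigl(1+\frac sm\Bigr)^q\prod_{i=s+1}^{d-1}\frac i{m+i}
\leq\Bigl(1+\frac sm\Bigr)^q\min\Bigl\{\tau^{d-1-s},\frac{s+1}d\Bigr\}.
\end{equation}

\emph{The choice of a quotient.} We construct a quotient $B$ of $R$ satisfying the hypothesis of Lemma \ref{lin}, with $\dim B_1=m+1+e$, such that
\begin{itemize}
\item[(a)] the image of $U$ in $B$ is not zero;
\item[(b)] the image of $M$ in $B$ has dimension at most $\varepsilon eb_1$, where $\varepsilon\to0$.
\end{itemize}

If $\tau_\infty=0$, take $B=R$, so that $e=q$. By \eqref{bounded} we have $qd/m=O(1)$, so \eqref{Rs} gives $\dim R_{d-2}=o(b_1)$. Since $\dim M\leq2q\dim R_{d-2}$, both conditions hold.

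Now let $\tau_\infty>0$. Then $q$ is bounded and $d\to\infty$, so we may assume $k=2$. We claim that $\dim R_{a_i}=o(b_1)$ for all $i$. If $\tau_\infty<1$, this follows from \eqref{Rs}, because $d/m$ is bounded and $\tau^{d/2-1}\to0$. If $\tau_\infty=1$, then $b_j/b_0\to1$ for each fixed $j$. As $H(d)\geq b_0+\cdots+b_{a_i-1}$, the $a_i$ are bounded by \eqref{bounded}, and again \eqref{Rs} proves the claim.

If $f_1,\ldots,f_q$ is a regular sequence (possibly empty), take $B=R/(f_1,\ldots,f_q)$. Then $B_1=R_1$ and $e=q$, so (a) and (b) hold.

If it is not, take $B=R/\pp$, where $\pp$ is a minimal prime of $(f_1,\ldots,f_q)$ of height less than $q$. Then $\dim B\geq m+2$, so $e\geq1$, and (b) holds because $q$ is bounded. Suppose that (a) fails. Then $B$ is the quotient of $S'$, which has $m+3$ variables, by a prime of height at most one containing the images of all the $F_i$. These images are not all zero, since $F$ is not zero in $S'$. So they have a common factor of positive degree at most $d/2$, and the image of $F$ in $S'$ is reducible. This contradicts the hypothesis on $V'$. Thus (a) holds.

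\emph{The final count.} Let $\gamma\geq1$ be the dimension of the image of $U$ in $B$, and put $w=\gamma-e$. The kernel of $R_1\to B_1$ has dimension $q-e$, so $\gamma\leq c$ and $-k\leq c-q\leq w$. Hence the image of $W$ in $B$ has dimension at most
\[
\gamma(r-k-\gamma)+(w+k)(m+1+e)=\gamma r+(w+k)(m+1-w)-e\gamma .
\]
As $US_{d-1}\subset V_0$, we obtain
\begin{equation}\label{final}
\dim UB_{d-1}\leq\gamma r+(w+k)(m+1-w)+\varepsilon eb_1 .
\end{equation}

If $w\geq1$, then \eqref{final} and Lemmas \ref{lin} and \ref{binom} give
\[
e\,(b_1-r-\varepsilon b_1)<0 .
\]
This contradicts \eqref{rb} once $\varepsilon<3/8$.

If $w\leq0$, then $e\leq\gamma+k\leq4\gamma$. Now \eqref{final}, Lemma \ref{lin} and \eqref{rb} give
\[
\gamma\bigl(\tfrac38-4\varepsilon\bigr)b_1\leq3(m+4).
\]
This contradicts \eqref{grow}.
\end{proof}

We can now answer question (Q).

\begin{thm}\label{main}
Let $(n,d,r)$ be an admissible triple.
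\begin{itemize}
\item If $r=2$, then $\Sigma_r(n,d)$ is closed if and only if $d=5$.
\item If $r\geq3$, then $\Sigma_r(n,d)$ is not closed, with at most finitely many exceptions $(n,d,r)$.
\end{itemize}
\end{thm}

\begin{proof}
The first statement follows from Propositions \ref{five}, \ref{four} and \ref{six}, since adding variables does not change the strength of a form.

For the second we use the notation of Proposition \ref{ext}. By \eqref{rb} we may discard finitely many pairs $(m,d)$. If $V'$ lies in the closure of $\Sigma_k(m+k,d)$, then $V=V'+US_{d-1}$ lies in the closure of $\Sigma_r(n,d)$. So it is enough to find such a $V'$ satisfying the hypotheses of Proposition \ref{ext}, with $K$ independent of $m$ and $d$.

\emph{The case $d=4$.} Let $V'$ consist of one quartic from Proposition \ref{four}. Its codimension is $\binom{m+6}4\leq7b_0$.

\emph{The case $d=5$.} We may assume that $m$ is large. By Proposition \ref{quintic} there is a quintic of strength greater than three in the closure of $\Sigma_3(m+3,5)$. Let $V'$ consist of this form. Its codimension is $\binom{m+8}5\leq21b_0$.

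\emph{The case $d\geq6$.} The ring $S'$ has $m+3\geq4$ variables. Let $V'=(IS')_d$, where $I$ is the ideal \eqref{I} in four of them. The limits in the proof of Proposition \ref{six} show that $V'$ lies in the closure of $\Sigma_2(m+2,d)$. Its general element restricts to a general element of $I_d$, and so has strength at least three. As $I$ defines a curve, there is a constant $K_0$ such that the Hilbert function of $\CC[x,y,z,w]/I$ is at most $K_0(s+1)$ in each degree $s$. Adding $m-1$ variables, we see that $V'$ has codimension at most $K_0b_0$.

Thus $K=\max(21,K_0)$ works in all cases.
\end{proof}

For fixed $d\geq4$ and $r\geq2$, the triple $(n,d,r)$ is admissible for all large $n$. Together with Lemma \ref{trivial}, this gives the precise form of the expectation in \cite{BDES}.

\begin{cor}
The set $\Sigma_r(n,d)$ is closed for every $n$ if and only if $r=1$, or $d\leq3$, or $(d,r)=(5,2)$.
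\end{cor}

In large degree no case is left undecided.

\begin{cor}
There is an absolute constant $d_0$ such that, for $d\geq d_0$ and all $n$ and $r$, the set $\Sigma_r(n,d)$ is closed if and only if $r=1$ or $\Sigma_r(n,d)=S_d$. In particular, if $r\geq2$ and $d\geq\max(d_0,2r)$, then closedness fails exactly when there are at least $r+2$ variables.
\end{cor}

\begin{proof}
Take $d_0\geq6$ larger than the degrees of all the exceptions in Theorem \ref{main}. For the last statement, note that $(r+1,d,r)$ is admissible when $d\geq2r$.
\end{proof}

\begin{rem}
Our proof of Proposition \ref{ext} is asymptotic, and we have not computed a value of $d_0$. We know of no admissible triple with $r\geq3$ for which $\Sigma_r(n,d)$ is closed.
\end{rem}

\end{document}
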